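\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Conf}{UConf}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\codim}{codim}
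\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The plus construction of the moduli of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aumonier's jet map compares the homology of the moduli of smooth hypersurfaces in a projective $n$-fold with that of a space of continuous sections. For $n\geq2$ we show that it is an isomorphism with coefficients in every local system on the target, so that it computes the homotopy groups of Quillen's plus construction. This holds up to degree $(n-\frac12)\mu-O(1)$, where $\mu$ is the least intersection number of the hypersurfaces with a curve. The factor $n-\frac12$ is optimal in every dimension. When $n\geq3$ and the curves of least degree are smooth, we find the exact connectivity.
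\end{abstract}

\section{Introduction}

Let $X$ be a connected smooth projective complex variety of dimension $n$, and let $\alpha\in\NS(X)$ be sufficiently ample. The smooth divisors of class $\alpha$ form an open subset $\cM^\alpha$ of the Hilbert scheme of $X$. An equation of such a divisor has a nowhere vanishing first jet, and projectivising this jet gives the \emph{jet map}
\[
 j^1\colon\cM^\alpha\lra\Gamma^\alpha
\]
to a component of the space of continuous sections of $\bP(J^1\cO_X)$. Aumonier \cite[Theorem~4.6]{scan} proved that it is an isomorphism on integral homology in degrees $*<\frac{d(\alpha)-3}{2}$. Here $d(\alpha)$ is the largest $d$ such that every line bundle of class $\alpha$ is $d$-jet ample.

This leaves open both the true range and the effect of $j^1$ on homotopy groups. The map is not in general injective on $\pi_1$. Indeed $\pi_1(\Gamma^\alpha)$ is solvable, whereas for plane curves $\pi_1(\cM^\alpha)$ surjects onto a subgroup of finite index in $\mathrm{Sp}_{2g}(\bZ)$ \cite{beauville}. The most one can hope for is that $j^1$ is a plus construction in a range. We prove that it is, in a range governed by the numerical invariant
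\[
 \mu(\alpha):=\min\{\alpha\cdot C\mid C\subset X\text{ a curve}\}\ \geq\ d(\alpha).
\]

\begin{theorem}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:plus}]
Let $n\geq2$, and let $\alpha$ vary in a closed cone of ample classes. In degrees
\[
 *<\big(n-\tfrac12\big)\mu(\alpha)-O(1),
\]
the jet map is an isomorphism on homology with coefficients in any local system on $\Gamma^\alpha$. In the same range it induces isomorphisms
\[
 \pi_*\big((\cM^\alpha)^+\big)\cong\pi_*(\Gamma^\alpha),
\]
where the plus construction kills the maximal perfect subgroup of $\pi_1$.
\end{theorem}

For all but finitely many classes in the cone this contains Aumonier's theorem, and it multiplies the slope of his range by at least $2n-1$.

\subsection{Exact ranges}
Write $\conn(\alpha)$ for the connectivity of $(\cM^\alpha)^+\to\Gamma^\alpha$. Given an ample class $\beta$, call a curve $C$ \emph{minimal} if $\beta\cdot C=\mu(\beta)$.

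\begin{theorem}[See Theorems~\ref{thm:exact} and~\ref{thm:plane}]
Let $n\geq3$ and suppose that the minimal curves are smooth. For $d\gg0$ and $\mu=\mu(d\beta)$ we have
\[
 \conn(d\beta)=2\mu+(2n-5)\lceil\mu/2\rceil-\max_T\big((2n-3)(g_T-1)+2\dim T\big),
\]
where $T$ runs over the connected components of the family of minimal curves and $g_T$ is their genus. For plane curves of large degree $d$ divisible by $4$, the connectivity is $\frac32d-3$. In both cases the bound is attained already by homology with constant $\bF_2$-coefficients.
\end{theorem}

The hypothesis holds if $\beta$ is very ample and $X$ contains a line. For hypersurfaces of large degree $d$ in $\bP^n$, $n\geq3$, the connectivity is thus
\[
 2d+(2n-5)\lceil d/2\rceil-2n+1.
\]
For $n\geq3$, one component $T$ consisting of smooth curves is enough to give $\conn(d\beta)=(n-\frac12)\mu+O(1)$. We do not prove this upper bound when every component contains a singular curve, or for surfaces other than $\bP^2$. Our constants $O(1)$ are not made explicit.

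\subsection{The Milnor fibre of the discriminant}
Let $L$ have class $\alpha$ and let $\Delta$ be the discriminant polynomial on $H^0(X,L)$. The proof gives the following.

\begin{theorem}[See Corollary~\ref{cor:milnor}]
In degrees $*<(n-\frac12)\mu(\alpha)-O(1)$, the variety $\Delta^{-1}(1)$ has the integral homology of the universal cover of the space of nowhere zero continuous sections of $J^1L$. The monodromy acts trivially on $H^*(\Delta^{-1}(1);\bC)$ in degrees $*<n\mu(\alpha)-O(1)$.
\end{theorem}

\subsection{Earlier work}
Ranges of slope $\frac12$ go back to Tommasi \cite{tommasi} for the rational cohomology when $X=\bP^n$, and to Aumonier \cite{hprinciple} for the integral homology of a single linear system. See also \cite{dashowe}. The same slope appears in the recent paper \cite{goodwillie}, which remarks that it is probably not optimal.

Banerjee \cite{banerjee} showed that small Cayley--Bacharach sets lie on curves of low degree. He used this to gain a factor $n$ in the error term for the class of the discriminant complement in the Grothendieck ring. He also states, without proof, that his methods give the range $nd/2$ for rational cohomology when $X=\bP^n$. The idea that curves control the error is taken from his paper, although our proofs are different.

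For configuration spaces of open manifolds, Miller and Palmer \cite{millerpalmer} proved that scanning is acyclic in the limit. We know of no earlier acyclicity statement for the jet map when $n\geq2$.

\subsection{Outline}
Section~\ref{sec:jets} estimates the dimensions of loci of sections with many singular points. The main theorem is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}. Section~\ref{sec:exact} computes the exact ranges.

\subsection{The proof strategy}
For constant coefficients we use a truncated Vassiliev resolution \cite{vassiliev}, with polynomial approximation in the manner of \cite{mostovoy,hprinciple}. We truncate at $n\mu$ points, well after double points cease to impose independent conditions. A dependent set has about $\mu/2$ points on one curve, which costs $(n-1)\mu$ real dimensions. Together with the $\mu/2$ dimensions of the simplex on these points, this accounts for the number $(n-\frac12)\mu$.

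A non-trivial local system does not extend across the discriminant, so it needs another argument. We choose a large linear system all of whose members are \emph{singular}, with many nodes. Near each member, turning around a node kills the twisted cohomology. The Lefschetz theorem for a neighbourhood of the linear system then gives global vanishing. This is in the spirit of non-resonance theorems for arrangements \cite{cdo}. The difficulty is that the other singularities need not be versally deformed, so we cannot appeal to a local product structure.

\section{Sections with many singular points}\label{sec:jets}

\subsection{Conventions}
From now on $n\geq2$. Fix an embedding $X\subset\bP^r$ with hyperplane class $h$. A \emph{form} is a homogeneous polynomial on $\bP^r$. Curves are reduced, and their \emph{degree} is taken with respect to $h$.

Fix a closed cone $\cK\subset\NS(X)_{\mathbb R}$ whose non-zero elements are ample. Let $\alpha\in\NS(X)$ have non-zero image in $\cK$, and put $\mu=\mu(\alpha)$. By compactness there is an $\eta>0$, depending only on $\cK$, such that
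\[
 \alpha-\eta\mu h\quad\text{and}\quad\eta^{-1}\mu h-\alpha\quad\text{are ample.}
\]
A quantity is \emph{bounded}, or $O(1)$, if it is bounded in terms of $X\subset\bP^r$, of $\cK$, and of the constants already chosen. We always assume that $\mu$ is large in terms of the same data.

We use two standard facts freely. First, there is a $t_0$ such that, for $t\geq t_0$, any line bundle $M$ with $c_1(M)-th$ nef has no higher cohomology and is $(t-t_0)$-jet ample. Second, curves of bounded degree form a bounded family. In particular they have bounded arithmetic genus and boundedly many singular points.

Let $L$ be a line bundle of class $\alpha$ and $V=H^0(X,L)$. For a finite set $S\subset X$ consider
\[
 j_S\colon V\lra J_S:=\bigoplus_{x\in S}L/\fm_x^2L,\qquad V_S:=\ker j_S.
\]
We call $S$ \emph{independent} if $j_S$ is onto, and \emph{dependent} otherwise.

\subsection{Dependent sets and curves}
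We use Nadel vanishing in the following form \cite[\S9.4]{lazarsfeld}. If $\fb\neq0$ is an ideal sheaf with $\fb(e)$ globally generated, and $M\otimes\omega_X^{-1}(-ce)$ is ample, then $H^1(M\otimes\cJ(\fb^c))=0$.

\begin{lemma}\label{lem:nadel}
For every $A\geq1$ there is a constant $b$ with the following property. Let $|S|\leq A\mu$, and let $C_*$ be empty or an integral curve of degree at most $A$. Then there is a curve $C\supset C_*$, possibly empty, of degree at most $b$, such that for $x\in S\setminus C$ every element of $J_x$ is the jet of a section of $L$ singular along $(C\cup S)\setminus\{x\}$.
\end{lemma}

\begin{proof}
Let $e=\lfloor\eta\mu/(2n+2)\rfloor$, and let $\fb\subset\cO_X$ be generated by the forms of degree $e$ vanishing on $S\cup C_*$. Its zero set $Y$ imposes at most $A\mu+Ae+1=O(e)$ conditions on forms of degree $e$. A surface imposes at least $\binom{e+2}{2}$ conditions. A curve of degree at least $b$ imposes at least $\sum_{t=0}^e\min(t+1,b)$, as one sees from a general hyperplane section. So $Y$ is the disjoint union of a curve $C$ of bounded degree and a finite set.

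The ideal $\cJ=\cJ(\fb^{n+1})$ is trivial off $Y$, and lies in $\cJ(\fm_y^{n+1})=\fm_y^2$ for every $y\in Y$. By Nadel vanishing $V\to H^0(L/\cJ L)$ is onto. For $x\in S\setminus C$, the stalk of $L/\cJ L$ at $x$ is a direct summand which surjects onto $J_x$.
\end{proof}

\begin{lemma}[Compare \cite{bel}]\label{lem:restrict}
Let $C$ be an integral curve of degree at most $b$. If $M\otimes\omega_X^{-1}(-(n-1)b)$ is ample, then $H^0(X,M)\to H^0(C,M)$ is onto.
\end{lemma}

\begin{proof}
Let $\fb$ be generated by the forms of degree $b$ vanishing on $C$. Cones over $C$ show that $\fb$ agrees with $I_C$ away from the singular points of $C$. Hence so does $\cJ(\fb^{n-1})$, which is therefore contained in $I_C$ with finite colength. Nadel vanishing gives $H^1(M\otimes I_C)=0$.
\end{proof}

Given $S$ and a curve $C$ with components $C_1,\dots,C_l$, we write
\begin{gather*}
 a_0=|S\setminus C|,\qquad a_i=|S\cap C_i|,\qquad D_i=\alpha\cdot C_i\geq\mu,\\
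 \rho_i=\min(2a_i,D_i)+(n-1)\min(a_i,D_i).
\end{gather*}
Sums over $i$ run from $1$ to $l$.

\begin{proposition}\label{prop:structure}
After enlarging $b$, the curve $C$ of Lemma~\ref{lem:nadel} has the following properties, for any numbering of its components.
\begin{enumerate}[(i)]
\item The codimension of $V_S$ in $V$ is at least $(n+1)a_0+\sum\rho_i-b$. For the subspace of sections which also vanish on $C_1$, one may replace $\rho_1$ by $D_1+(n-1)\min(a_1,D_1)$.
\item If $2a_i\leq D_i-b$ for all $i$, then $S$ is independent.
\item If $C_1$ is smooth, $a_1\leq D_1-b$, and $2a_i\leq D_i-b$ for $i>1$, then $\operatorname{coker}j_S\cong H^1\big(C_1,L(-2(S\cap C_1))\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $i$ choose forms $p_{i,1},\dots,p_{i,n-1}$ of bounded degree which vanish on $C_i$ and whose differentials on $X$ are independent at a general point of $C_i$. Let $F$ consist of the singular points of $C$ and the points of each $C_i$ where these differentials are dependent. Its size is bounded. Put $S_i=(S\cap C_i)\setminus F$. Choose a form $q_i$ of bounded degree which is singular along $F$ and along the other components, and has no zero on $S_i$. A product of squares of general forms through these sets will do.

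Consider the sections of $L$ of the shape
\begin{equation}\label{eq:sections}
 q_i\,(u_0+p_{i,1}u_1+\dots+p_{i,n-1}u_{n-1}),
\end{equation}
where the $u_j$ are sections of bounded twists of $L$. Their jets vanish on $(S\cap C)\setminus S_i$. At $x\in S_i$, the space $J_x$ is an extension of the two-dimensional space of jets along $C_i$ by the conormal space. The image of \eqref{eq:sections} in the quotient depends only on $u_0$. When $u_0=0$, the values $u_j(x)$ are coordinates on the conormal space.

By Lemma~\ref{lem:restrict} and Riemann--Roch, restricting any $u_j$ to a Cartier divisor of degree $a$ on $C_i$ is a linear map of rank at least $\min(a,D_i)-O(1)$. It is onto if $a\leq D_i-O(1)$. So the sections \eqref{eq:sections} span a subspace of $J_{S_i}$ of dimension at least $\rho_i-O(1)$. Lemma~\ref{lem:nadel} supplies all of $J_{S\setminus C}$, which proves the first claim of (i). For the second, note that the sections $q_1u_0$ span a subspace of $H^0(C_1,L)$ of dimension $D_1-O(1)$, while all the other sections used vanish on $C_1$.

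Under the hypothesis of (ii), the image of $j_S$ contains the summand $J_{S\setminus F}$. It also surjects onto $J_{S\cap F}$, by jet ampleness. So $j_S$ is onto.

For (iii), let $J'\subset J_S$ be the kernel of the map to the jets along $C_1$ at $S\cap C_1$. The image of $H^0(L\otimes I_{C_1})$ lies in $J'$, and contains $J'\cap J_{S\setminus F}$ by the above. It surjects onto $J'\cap J_{S\cap F}$, because a bounded twist of $I_{C_1}$ is globally generated and bounded twists of $L$ are highly jet ample. So it equals $J'$. We conclude by Lemma~\ref{lem:restrict} and the vanishing of $H^1(C_1,L)$.
\end{proof}

\subsection{Dimension estimates}\label{sub:dim}
Let $P$ be either $\Pic^\alpha(X)$ or a single point of it. Choose a Poincar\'e bundle, and let $\cV\to P$ be the vector bundle with fibres $H^0(X,L)$. Put
\[
 N=\dim\cV,\qquad K=n\mu.
\]
Let $b_0$ be the constant of Proposition~\ref{prop:structure} for $A=2n+1$.

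\begin{definition}
Let $B\subset\cV$ be the set of sections with infinite singular locus. If $n=2$, we also include the sections which vanish on a curve of degree at most $b_0$.
\end{definition}

This set is closed, by semicontinuity of fibre dimension and properness of Chow varieties. Let $\Dep_k\subset\Conf_k(X)\times P$ be the closed locus of dependent sets of size $k$. By a \emph{pair} we mean an element $(S,f)\in\Conf_k(X)\times\cV$ with $S\subset\Sing f$. For a constructible set $E$ of pairs, put
\[
 \delta(E)=2(N-\dim E)-k.
\]
Given a constant $c\geq1$, call $S$ \emph{sparse} if $2|S\cap C'|\leq\alpha\cdot C'+c$ for every integral curve $C'$. Independent sets are sparse, since $h^0(C',L)\leq\alpha\cdot C'+1$.

\begin{proposition}\label{prop:dim}
Let $0\leq k\leq K+1$.
\begin{enumerate}[(a)]
\item $\Dep_k$ is empty unless $k\geq\mu/2-O(1)$. Its codimension is at least $(n-1)\mu/2-O(1)$.
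\item The pairs with $f\notin B$ have $\delta\geq k-O(1)$. Those in which moreover $S$ is dependent have $\delta\geq k+(n-1)\mu-O(1)$.
\item The pairs with $S$ sparse and $\Sing f$ infinite have $\delta\geq n\mu-O(1)$.
\item Let $n=2$. The pairs with $S$ sparse, such that $f$ vanishes on an integral curve $C_1$ of degree at most $b_0$ with given $D_1$ and $a_1$, have $\delta\geq\frac32D_1+(k-a_1)-O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sort the sets $S$ by the numbers $a_i,D_i$ coming from Proposition~\ref{prop:structure}. There are finitely many types. The sets of one type lie in a family of dimension at most $na_0+\sum a_i+O(1)$, and $k=a_0+\sum a_i+O(1)$. By (i), the pairs of that type lie in a set $E$ with
\begin{equation}\label{eq:count}
 N-\dim E\geq a_0+\sum(\rho_i-a_i)-O(1).
\end{equation}
By (ii), a dependent set has $2a_i\geq\mu-O(1)$ for some $i$. This gives (a).

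For (b), let $f\notin B$. If $f|_{C_i}\neq0$, which is always the case when $n=2$, then $2a_i\leq D_i$. Otherwise $df$ is a non-zero section of $\Omega^1_X\otimes L$ on $C_i$, so $a_i\leq D_i+O(1)$. Now
\[
 2\rho_i-3a_i-\big(a_i+(n-1)\min(2a_i,D_i)\big)
\]
is zero for $2a_i\leq D_i$, and equals $(n-3)(2a_i-D_i)$ for $D_i/2\leq a_i\leq D_i$. Thus \eqref{eq:count} gives $\delta\geq k+(n-1)\sum\min(2a_i,D_i)-O(1)$, which proves (b).

For (c), add to $S$ a set $S'$ of $K$ further singular points of $f$. This raises the dimension by at least $K$. Let $a_i,D_i$ now refer to $S\cup S'$, and let $s_i\leq a_i$ count the points belonging to $S$. Then $K=(a_0-s_0)+\sum(a_i-s_i)+O(1)$, and \eqref{eq:count} gives
\[
 \delta\geq4a_0-3s_0+\sum(2\rho_i-3s_i)-O(1).
\]
Sparseness gives $2s_i\leq\min(2a_i,D_i)+O(1)$. As $2(n-1)\geq n$, we get
\[
 \delta\geq a_0+n\sum\min(a_i,D_i)-O(1).
\]
This is at least $n\mu-O(1)$: either some $a_i\geq D_i$, or $a_0+\sum a_i\geq K$.

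For (d), take $C_*=C_1$ and use the second part of (i). As $S$ is sparse,
\[
 \delta\geq a_0+(2D_1-a_1)+3\sum_{i>1}a_i-O(1),
\]
and $a_1\leq D_1/2+O(1)$.
\end{proof}

\begin{lemma}\label{lem:general}
Fix $A$ and $L$, and let $S$ be a general set of $k\leq A\mu$ points. The sections with infinite singular locus have codimension at least $n\mu-O(1)$ in $V_S$.
\end{lemma}

\begin{proof}
Let $E\subset V_S$ be this locus. Add $K$ singular points as in (c), and keep that notation. Since $n\geq2$, a general set meets each curve of bounded degree in boundedly many points. So $s_0=k-O(1)$ and $s_i=O(1)$ for $i\geq1$. Put $a'=a_0-s_0$, so that $K=a'+\sum a_i+O(1)$. For some type we have
\[
 \dim E+K\leq na'+\sum a_i+\dim V-(n+1)(k+a')-\sum\rho_i+O(1).
\]
Hence the codimension is at least $2a'+n\sum\min(a_i,D_i)-O(1)\geq n\mu-O(1)$.
\end{proof}

\section{Statement of the main theorem}\label{sec:statement}

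\begin{definition}
A map $Y\to Z$ is \emph{$m$-acyclic} if $H_i(Z,Y;\cA)=0$ for all $i\leq m$ and all local systems $\cA$ on $Z$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a connected smooth projective complex variety of dimension $n\geq2$, and let $\cK$ be a closed cone whose non-zero elements are ample. There is a constant $c$ such that, for all $\alpha\in\NS(X)$ with image in $\cK$, the jet map $\cM^\alpha\to\Gamma^\alpha$ is $m$-acyclic whenever
\[
 0\leq m\leq\big(n-\tfrac12\big)\mu(\alpha)-c.
\]
\end{theorem}

\begin{corollary}\label{cor:plus}
If $2\leq m\leq(n-\frac12)\mu(\alpha)-c$, then $\pi_1(\cM^\alpha)\to\pi_1(\Gamma^\alpha)$ is onto and its kernel is the maximal perfect subgroup. The induced map $(\cM^\alpha)^+\to\Gamma^\alpha$ is $m$-connected. Its connectivity $\conn(\alpha)$ is the largest $m$ for which the jet map is $m$-acyclic.
\end{corollary}

We shall work with equations instead of divisors. Let $U_L\subset H^0(X,L)$ be the space of non-singular sections, and let $\Gamma_L$ be the space of nowhere zero continuous sections of $J^1L$. As $L$ varies in $P$, these form an open subset $\cU\subset\cV$ and a fibre bundle $\bG\to P$.

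For $P=\Pic^\alpha(X)$ we have $\cM^\alpha=\cU/\bC^\times$. By \cite[Proposition~5.2]{scan}, the jet map is the composite of $\cU/\bC^\times\to\bG/\bC^\times$ with a weak equivalence $\bG/\bC^\times\to\Gamma^\alpha$. The Gysin sequence therefore gives the following.

\begin{lemma}\label{lem:gysin}
Let $P=\Pic^\alpha(X)$ and let $\cA$ be a local system on $\Gamma^\alpha$. The first non-zero groups among the $H_i(\Gamma^\alpha,\cM^\alpha;\cA)$ and among the $H_i(\bG,\cU;\cA)$ lie in the same degree. \qed
\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

The proof rests on two statements about a single line bundle $L$ of class $\alpha$. The first is proved in Section~\ref{sub:constant}.

\begin{proposition}\label{prop:constant}
We have $H_i(\Gamma_L,U_L;\bZ)=0$ for $i<(n-\frac12)\mu-O(1)$.
\end{proposition}

The singular sections of $L$ are the image of a vector bundle over $X$ of dimension $\dim V-1$, and some section has a node. So they form an irreducible hypersurface, with reduced equation $\Delta$. Thus $H_1(U_L;\bZ)\cong\bZ$ is generated by a meridian. For a field $\kappa$ and $\zeta\in\kappa^\times$, let $\kappa_\zeta$ be the rank one local system with monodromy $\zeta$ along a meridian. The second statement is proved in Section~\ref{sub:twisted}.

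\begin{proposition}\label{prop:twisted}
For $i<n\mu-O(1)$ we have $H^i(U_L;\kappa_\zeta)=0$ for all fields $\kappa$ and all $\zeta\neq1$.
\end{proposition}

\subsection{Constant coefficients}\label{sub:constant}
Let $P$ be as in Section~\ref{sub:dim}. We use coefficients in $\Bbbk=\bZ$ or $\bF_2$.

Embed $P\times X$ as a real algebraic subset of a Euclidean space. Choose finitely many continuous semialgebraic sections spanning each fibre of the relative jet bundle of the Poincar\'e bundle. For $t\geq K$, let $W_t$ be the span of their products with complex-valued polynomials of degree at most $t$. Then $W_t\to J_S$ is onto for all $L\in P$ and $|S|\leq K$.

Put $\cW=\cV\times W_t$ and $w=\dim W_t$. A point $(f,s)\in\cW$ above $L$ determines the section $j^1f+s$ of $J^1L$, whose zeros we call the zeros of the point. Let $\cU_t\subset\cW$ be the open set of points without zeros. It meets $\cV=\cV\times\{0\}$ in $\cU$.

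\begin{lemma}\label{lem:approx}
The map $\operatorname{colim}_t\cU_t\to\bG$ is a weak equivalence.
\end{lemma}

\begin{proof}
Take a map from a disc to $\bG$, with a lift of the boundary to $\cU_t$. Extend the lift to a map from the disc to $\cW$, over the given map to $P$. The difference of the two resulting families of sections vanishes on the boundary. By the Stone--Weierstrass theorem and a partition of unity, it is uniformly close to a family in some $W_{t'}$ which vanishes on the boundary. Adding this family gives a lift to $\cU_{t'}$, up to a linear homotopy in $\bG$ relative to the boundary.
\end{proof}

For a locally closed subset $Z\subset\cW$, let $\Bbbk_Z$ be the constant sheaf extended by zero. The Thom class of $\cV\subset\cW$ is a morphism $\Bbbk_\cV\to\Bbbk_\cW[2w]$. Define
\[
 \cT_0=\cone(\Bbbk_\cV\to\Bbbk_\cW[2w]),\qquad
 \cT=\cone(\Bbbk_{\cV\setminus B}\to\Bbbk_\cW[2w]).
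\]
There is an exact triangle $\Bbbk_B\to\cT\to\cT_0$. We use the same letters for pullbacks of these complexes. Since $B$ misses $\cU$, Poincar\'e duality gives
\begin{equation}\label{eq:duality}
 H_i(\cU_t,\cU)\cong H_c^{2N-i}(\cU_t,\cT).
\end{equation}

Let $\Prob_k(X)$ be the compact space of probability measures on $X$ with at most $k$ points in their support. Let $\cR_k\subset\Prob_k(X)\times\cW$ be the closed set where the measure is supported on the zeros. Write $\pi_k\colon\cR_k\to\cW$ for the proper projection, and $F_k$ for the fibre of $\Bbbk_\cW\to R\pi_{k*}\Bbbk$. Put
\[
 Q^{\leq k}=R\Gamma_c(\cW,F_k\otimes\cT)[2N],\qquad Q=Q^{\leq K},
\]
graded homologically.

Let $I_k\subset\Conf_k(X)\times\cW$ be the set where the configuration consists of zeros. For $k\leq K$ it is a vector bundle over $\Conf_k(X)\times P$, of total complex dimension $N+w-k$. The difference $\cR_k\setminus\cR_{k-1}$ is a bundle of open $(k-1)$-simplices over $I_k$. So the fibre $Q_k$ of the restriction $Q^{\leq k}\to Q^{\leq k-1}$ satisfies
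\[
 H_i(Q_k)=H_c^{2N-k-i}(I_k,\cT\otimes\mathrm{sgn}).
\]
This also holds for $Q_0:=Q^{\leq0}$.

\begin{lemma}\label{lem:truncate}
We have $H_i(\bG,\cU)\cong H_i(Q)$ for $i<n\mu-O(1)$.
\end{lemma}

\begin{proof}
The restriction of $F_K$ to $\cU_t$ is $\Bbbk$. Let $F'$ be its restriction to the complement, extended by zero. Its stalk at a point with zero set $Z\neq\emptyset$ is the reduced cohomology of $\Prob_K(Z)$, shifted up by one. This vanishes if $|Z|\leq K$. In view of \eqref{eq:duality}, we bound the compactly supported cohomology of $F'$ on $\cV\setminus B$ and on $\cW$.

On $\cV\setminus B$ the zero sets are finite, so the stalks of $F'$ lie in degree $K$. By Proposition~\ref{prop:dim}(b) with $k=K+1$, its support has complex dimension at most $N-K+O(1)$. So $H^j_c(\cV\setminus B,F')=0$ for $j>2N-K+O(1)$.

On $\cW$, the complex $F'$ is supported on the closure $Y$ of the image of $I_K$. This is a semialgebraic set of real dimension at most $2(N+w-K)$. The set $\pi_K^{-1}(Y)$ has real dimension at most $2(N+w-K)+K-1$. Indeed, above points with fewer than $K$ zeros its fibres have dimension less than $K$, and the rest is covered by the bundle of closed simplices over $I_K$. So $H_c^j(\cW,F')=0$ for $j>2(N+w)-K$.

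It follows that $H_i(\cU_t,\cU)\cong H_i(Q)$ for $i<K-O(1)$, with a constant independent of $t$. The Gysin maps for $W_t\subset W_{t'}$ are isomorphisms on each $Q_k$, by the Thom isomorphism. So Lemma~\ref{lem:approx} finishes the proof.
\end{proof}

Let $E_k$ be the set of pairs with $S$ dependent and $f\notin B$. Let $E'_k$ be the set of pairs with $S$ independent and $f\in B$.

\begin{lemma}\label{lem:layers}
If $S$ is independent, then $\cT_0$ has no compactly supported cohomology on the fibre of $I_k$ above $(S,L)$. Moreover $H_i(Q_k)=0$ for
\[
 i<\min\big(\delta(E'_k),\ \delta(E_k)+1,\ k+2\codim\Dep_k\big).
\]
\end{lemma}

\begin{proof}
For independent $S$, the fibre is a vector space surjecting onto $W_t$ with kernel $V_S$. The first claim is then the Thom isomorphism. So above the independent sets we may replace $\cT$ by $\Bbbk_B$. Above $\Dep_k$ we use the triangle $\Bbbk_\cW[2w]\to\cT\to\Bbbk_{\cV\setminus B}[1]$. The three bounds express the vanishing of compactly supported cohomology above the real dimension.
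\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
By Proposition~\ref{prop:dim}, each number in Lemma~\ref{lem:layers} is at least $(n-\frac12)\mu-O(1)$. Apply Lemma~\ref{lem:truncate} with $P=\{L\}$.
\end{proof}

\subsection{Rank one coefficients}\label{sub:twisted}
Write $U=U_L$, and let $\iota\colon U\to V$ be the inclusion. Put $e=\lfloor\eta\mu/5\rfloor$. A \emph{node} is a singular point with non-degenerate Hessian.

\begin{lemma}\label{lem:local}
Let $f\in V$ have isolated singularities. Let $S$ be a set of nodes of $f$ which imposes independent conditions on forms of degree $e$. Suppose that the sum $\tau$ of the Milnor numbers of the other singular points is less than $|S|$. Then $(R\iota_*\kappa_\zeta)_f=0$ for $\zeta\neq1$.
\end{lemma}

\begin{proof}
Choose disjoint small closed balls around the singular points of $f$, and trivialise $L$ on them, so that the centres are the only critical points of $f$. Let $\Omega\subset V$ be a small open ball centred at $f$. For $f'\in\Omega$, let $Y(f')$ be the scheme $df'=0$ in the union of the balls. It has constant length, and contains all singular points of $f'$. It consists of one reduced point $x(f')$ near each $x\in S$, and a scheme $Y'(f')$ of length $\tau$. Put $v_x(f')=f'(x(f'))$.

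Let $\Theta$ send $f'\in\Omega$ to $Y(f')$, together with the values of $f'$ at the points of $Y'(f')$. This is a continuous map to the product of a Hilbert scheme and a symmetric power of $X\times\bC$. If $df''$ vanishes on $Y(f')$ and $f''\in\Omega$, then $Y(f'')=Y(f')$, because the lengths agree. So each fibre of $\Theta$ is the intersection of $\Omega$ with an affine subspace, and the functions $v_x$ are affine on it. The fibre either misses $U$, or meets it exactly where all $v_x\neq0$.

\smallskip
\emph{Claim.} After shrinking $\Omega$, there is a number $M$ with the following property. For each fibre of $\Theta$ there are $x\in S$ and a vector $G\in V$ parallel to the fibre, with $\|G\|\leq M$, such that translation by $sG$ adds $s$ to $v_x$ and fixes $v_y$ for $y\neq x$.

\smallskip
Take $f'$ in the fibre. The forms of degree $e$ vanishing on $Y'(f')$ have codimension at most $\tau<|S|$, so they do not all vanish on $S$. By compactness of Grassmannians, one of them, say $g$, has norm one and is bounded away from zero at some $x\in S$, uniformly in $f'$. The same then holds at $x(f')$. Choose a form $g'$ of degree $e$ which is $1$ at $x(f')$ and vanishes at $y(f')$ for $y\in S\setminus\{x\}$. As $L(-4e)$ is very ample, there is a section $u$ of it such that
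\[
 G=g^2g'^2u
\]
has value $1$ and derivative $0$ at $x(f')$. Both $g'$ and $u$ can be bounded uniformly in $f'$. Then $dG$ vanishes on $Y(f')$, and $G$ vanishes at all its points other than $x(f')$. This proves the claim.

For small $\rho,\varepsilon>0$ put
\[
 U(\rho,\varepsilon)=\{f'\in U\mid\|f'-f\|<\rho,\ |v_x(f')|<\varepsilon\text{ for all }x\in S\}.
\]
Let $F\subset F^+$ be the intersections of a fibre of $\Theta$ with $U(\rho,\varepsilon)$ and with $U(\rho+2M\varepsilon,\varepsilon)$. With $x$ and $G$ as in the claim, the set
\[
 F^\sharp=\{f'+sG\mid f'\in F,\ 0<|v_x(f')+s|<\varepsilon\}
\]
is open in the fibre and lies between $F$ and $F^+$. It is the product of a punctured disc with another space. Each of these punctured discs is a meridian disc: its centre has one node and no other singularity, and $v_x$ is a local equation of the discriminant there. So $H_c^*(F^\sharp;\kappa_\zeta)=0$.

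Thus the inclusion $U(\rho,\varepsilon)\subset U(\rho+2M\varepsilon,\varepsilon)$ induces zero on all the sheaves $R^q\Theta_!\kappa_\zeta$. These vanish outside $0\leq q\leq2\dim V$. A composite of $2\dim V+1$ such inclusions therefore induces zero on $R\Theta_!\kappa_\zeta$, and hence on $H_c^*$. If $\varepsilon$ is small in terms of $\rho$, this applies to $U(\rho/2,\varepsilon)\subset U(\rho,\varepsilon)$. Replacing $\zeta$ by $\zeta^{-1}$ and using Poincar\'e duality, the restriction
\[
 H^*(U(\rho,\varepsilon);\kappa_\zeta)\lra H^*(U(\rho/2,\varepsilon);\kappa_\zeta)
\]
is zero. The stalk is the colimit of these groups.
\end{proof}

To apply this we must bound Milnor numbers by codimension. We use three facts.
\begin{enumerate}[(1)]
\item Let $F(z,s)$ be a deformation of an isolated hypersurface singularity with constant Milnor number at $z=0$. Then $\partial F/\partial s$ is integral over the ideal of the $\partial F/\partial z_i$. This is due to L\^e--Saito and Teissier; see \cite[Theorem~1.1]{greuel}.
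\item An ideal of finite colength in $\cO_{X,y}$ has multiplicity at most $n!$ times its colength \cite{lech}.
\item If $H_Z$ is the Hilbert function of a subscheme $Z\subset\bP^r$, then $H_Z(t)/\binom{t+r}{r}$ is non-increasing. To see this classical fact, pass to an initial ideal. Deleting a random factor from a uniformly random monomial gives a uniformly random monomial, and a divisor of a monomial outside the ideal is outside the ideal.
\end{enumerate}

\begin{lemma}\label{lem:milnor}
There is a constant $c_1$ with the following property. Let $S$ impose independent conditions on forms of degree $e-1$. Let $\Sigma\subset V_S$ be an irreducible locally closed subvariety of codimension $m$ whose members have isolated singularities, and let $f\in\Sigma$ be general. Then all but at most $m$ points of $S$ are nodes of $f$. The Milnor numbers of the singular points of $f$, other than these nodes, have sum at most $c_1m$.
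\end{lemma}

\begin{proof}
Sections $g^3u$, with $g$ a form of degree $e$ vanishing at all but one point of $S$, show that $V_S\to\bigoplus_{x\in S}\fm_x^2L/\fm_x^3L$ is onto. This gives the first claim.

Let $J$ be the ideal sheaf of the zero scheme of $j^1f$, and let $\overline J$ be its integral closure. At a singular point $y$, the function $f$ is integral over its partial derivatives. So the multiplicity of $\overline J_y$ is the Milnor number $\nu_y$. Near a general point of $\Sigma$, the singular points move holomorphically and have constant Milnor numbers. Apply (1) to $f_s(z+y(s))$, where $f_s$ is an arc in $\Sigma$ and $y(s)$ a singular point of $f_s$. We obtain
\[
 T_f\Sigma\subset H^0(L\otimes\overline J).
\]

The ideal sheaf of $S$ in $\bP^r$ is $e$-regular, hence generated in degree $e$. Choose forms $g_1,\dots,g_n$ of degree $e$ vanishing on $S$ which generate the ideal of $S$ in $X$ at every point of $\Sing f$. Choose $u\in H^0(L(-3e))$ with no zero on $\Sing f$. Let $Z$ be the finite scheme with ideal $I=(\overline J:(g_1^2,\dots,g_n^2))$. For a form $p$ of degree $e$, the sections $pg_i^2u$ lie in $V_S$. If they all lie in $T_f\Sigma$, then $p$ vanishes on $Z$. Hence $H_Z(e)\leq nm$.

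The sheaf $J$ is a quotient of $(J^1L)^\vee$, which is an extension of $T_X\otimes L^{-1}$ by $L^{-1}$. So $J(e')$ is globally generated for some $e'=O(\mu)$, which we take to be at least $e$. It follows that $Z$ lies in a finite complete intersection of $r$ forms of degree $e'$. Such a scheme imposes independent conditions in degree $re'$. As $e'/e$ is bounded, (3) gives
\[
 \operatorname{length}Z=H_Z(re')=O(m).
\]

At a singular point $y\notin S$ we have $I_y=\overline J_y$. At $y\in S$ we have $\overline J_y\supset\fm_y^2I_y\supset(I_y\cap\fm_y)^3$. By (2), $\nu_y\leq n!\operatorname{length}_yZ$ in the first case, and $\nu_y\leq3^nn!\max(1,\operatorname{length}_yZ)$ in the second. At most $m$ points of the second kind are counted, so the sum is $O(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
Let $S$ be a general set of $(c_1+1)n\mu+1$ points. It imposes independent conditions on forms of degree $e-1$, because $X$ imposes at least $\binom{e+1}{2}$. Call $f\in V_S$ \emph{good} if Lemma~\ref{lem:local} applies to $f$ and the set of its nodes lying in $S$. The other sections form a constructible cone. By Lemmas~\ref{lem:general} and~\ref{lem:milnor}, its codimension in $V_S$ is at least $n\mu-O(1)$. So there is a linear subspace $\Lambda\subset\bP(V_S)$ of dimension at least $n\mu-O(1)$ all of whose points are good.

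If $\zeta^{\deg\Delta}\neq1$, then $\kappa_\zeta$ has no cohomology on the fibres of $U\to\bP U:=U/\bC^\times$, and we are done. Otherwise $\kappa_\zeta$ descends to $\bP U$. By Lemma~\ref{lem:local}, its derived direct image on $\bP(V)$ vanishes along $\Lambda$.

We use the Lefschetz theorem of Goresky and MacPherson \cite[Part~II, \S1.2]{gm}. For a Zariski open subset of projective space, it states that the inclusion of its intersection with a small neighbourhood $\Lambda_\varepsilon$ of \emph{any} linear subspace $\Lambda$ is $(\dim\Lambda)$-connected. So for $i\leq\dim\Lambda$ the group $H^i(\bP U;\kappa_\zeta)$ injects into
\[
 \operatorname*{colim}_{\varepsilon\to0}H^i(\bP U\cap\Lambda_\varepsilon;\kappa_\zeta)=H^i(\Lambda,R\iota_*\kappa_\zeta)=0.
\]
The Gysin sequence gives the same vanishing for $U$.
\end{proof}

\subsection{All local coefficients}

\begin{lemma}\label{lem:sections}
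The space $\Gamma_L$ is connected, its fundamental group is cyclic, and its universal cover has finitely generated homology groups. Every non-trivial rank one local system over a field has zero homology on $\Gamma_L$.
\end{lemma}

\begin{proof}
Restriction to the complement of an open ball in $X$ is a fibration with fibre $\Omega^{2n}S^{2n+1}$. Its base is simply connected, because that complement has the homotopy type of a complex of dimension at most $2n-1$. So $\pi_1(\Omega^{2n}S^{2n+1})=\bZ$ surjects onto $\pi_1(\Gamma_L)$.

On the universal cover of a connected loop space, deck transformations are homotopic to the identity. By the Wang sequence, a non-trivial rank one system has no homology on the fibre, and hence none on $\Gamma_L$. Finally, the homotopy groups of $\Gamma_L$ are finitely generated by obstruction theory, so the same holds for the homology of its universal cover.
\end{proof}

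\begin{proposition}\label{prop:assemble}
There is a constant $c_2$ with the following property. Let $2\leq m\leq n\mu-c_2$, and suppose that $H_i(\Gamma_L,U_L;\bZ)=0$ for all $i\leq m$ and all $L$ of class $\alpha$. Then the maps $U_L\to\Gamma_L$ and $\cM^\alpha\to\Gamma^\alpha$ are $m$-acyclic.
\end{proposition}

\begin{proof}
The hypothesis gives $\pi_1(\Gamma_L)\cong H_1(U_L)\cong\bZ$. Let $R=\bZ[z^{\pm1}]$ be the group ring. The modules $H_i(\Gamma_L,U_L;R)$ are finitely generated. Suppose the first non-zero one, $M$, has degree $i\leq m$. Choose a maximal ideal $\mathfrak p$ with $M/\mathfrak pM\neq0$. Let $\kappa=R/\mathfrak p$, and let $\zeta$ be the image of $z$. Then
\[
 H_i(\Gamma_L,U_L;\kappa_\zeta)=M/\mathfrak pM\neq0.
\]
For $\zeta=1$ this contradicts the hypothesis. For $\zeta\neq1$ it contradicts Lemma~\ref{lem:sections} and Proposition~\ref{prop:twisted}. So these modules vanish for $i\leq m$, and $U_L\to\Gamma_L$ is $m$-acyclic.

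Now let $P=\Pic^\alpha(X)$, and let $\cA$ be a local system on $\bG$. As in \eqref{eq:duality}, with $\Bbbk=\bZ$, we have $H_i(\cU_t,\cU;\cA)=H_c^{2N-i}(\cU_t,\cA\otimes\cT)$. Take the Leray spectral sequences of the projections $\cU_t\to P$, and pass to the colimit over $t$. Since $P$ is compact, we obtain a spectral sequence
\[
 H^p(P,\mathcal H^q)\Longrightarrow H_{2N-p-q}(\bG,\cU;\cA).
\]
By base change and Lemma~\ref{lem:approx}, the stalk of $\mathcal H^q$ at $L$ is $H_{2\dim V-q}(\Gamma_L,U_L;\cA)$. So a non-zero term has $q<2\dim V-m$ and $p\leq2N-2\dim V$. Thus $\cU\to\bG$ is $m$-acyclic, and Lemma~\ref{lem:gysin} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:plus}]
For large $\mu$ the theorem follows from Propositions~\ref{prop:constant} and~\ref{prop:assemble}. Enlarging $c$ makes it vacuous for the remaining classes.

For the corollary, pull back the universal cover of $\Gamma^\alpha$ to $\cM^\alpha$. The resulting cover is connected and has $H_1=0$. So $\pi_1(\cM^\alpha)\to\pi_1(\Gamma^\alpha)$ is onto, with perfect kernel. The group $\pi_1(\Gamma^\alpha)$ is a quotient of $\pi_1(\bG)$, which is solvable by Lemma~\ref{lem:sections}. So the kernel is the maximal perfect subgroup. The map $(\cM^\alpha)^+\to\Gamma^\alpha$ is then an isomorphism on $\pi_1$, and has the same relative homology as the jet map for all local coefficients. The relative Hurewicz theorem on universal covers finishes the proof.
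\end{proof}

\begin{corollary}\label{cor:milnor}
The Milnor fibre $\Delta^{-1}(1)$ has the integral homology of the universal cover of $\Gamma_L$ in degrees $*<(n-\frac12)\mu-O(1)$. Its monodromy is trivial on complex cohomology in degrees $*<n\mu-O(1)$.
\end{corollary}

\begin{proof}
The Milnor fibre is homotopy equivalent to the infinite cyclic cover of $U_L$, so the first claim follows from Propositions~\ref{prop:constant} and~\ref{prop:assemble}. The monodromy has finite order, and its eigenspaces are the groups $H^*(\bP U_L;\bC_\zeta)$ with $\zeta^{\deg\Delta}=1$. For $\zeta\neq1$, these were shown to vanish in the stated range in the proof of Proposition~\ref{prop:twisted}.
\end{proof}

\section{Exact ranges}\label{sec:exact}

\subsection{Dimension at least three}
Let $\beta$ be ample and $\alpha=d\beta$. An effective one-cycle of $\beta$-degree $\mu(\beta)$ is an integral curve. So the minimal curves are parameterised by a projective Chow variety. If a connected component $T$ of it consists of smooth curves, they have a common genus $g$, and we put
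\[
 m(T)=2\mu+(2n-5)\lceil\mu/2\rceil-(2n-3)(g-1)-2\dim T.
\]

\begin{theorem}\label{thm:exact}
Let $n\geq3$ and $d\gg0$.
\begin{enumerate}[(i)]
\item If $T$ consists of smooth curves, then $H_i(\Gamma^\alpha,\cM^\alpha;\bF_2)\neq0$ for some $i\leq m(T)+1$.
\item If all minimal curves are smooth, then $\conn(\alpha)=\min_Tm(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sub:constant}, for either choice of $P$ and of $\Bbbk$. Note that $m(T)=(n-\frac12)\mu+O(1)$. By Proposition~\ref{prop:dim} and Lemma~\ref{lem:layers}, the homology of $Q_k$ lies in degrees at least $\min(k+(n-1)\mu,n\mu)-O(1)$. So in degrees up to $m(T)+1$ we may replace $Q$ by $Q^{\leq K'}$, for a suitable $K'=\lceil\mu/2\rceil+O(1)$.

All sets of size at most $K'$ are sparse, for a suitable constant. By Proposition~\ref{prop:dim}(c) we may therefore also replace $\cT$ by $\cT_0$. The term with $k=0$ then vanishes, and we are left with
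\[
 R\Gamma(\Prob_{K'}(X)\times P,\cG)[2N-1],
\]
where $\cG$ is the direct image of $\cT_0$ from $\cR_{K'}$ with proper supports. By Lemma~\ref{lem:layers}, the stalks of $\cG$ vanish at measures with independent support.

Let $S$ be dependent, with $|S|\leq K'$. By Proposition~\ref{prop:structure}(ii), some component $C_1$ has $D_1-O(1)\leq2a_1\leq\mu+O(1)$. Since $D_1$ and $\mu$ are multiples of $d$, the curve $C_1$ is minimal. It contains all but at most $c_3$ points of $S$, for a constant $c_3$, and it is the only minimal curve that does.

For each component $T$, let $\mathcal D_T$ be the set of measures with all but at most $c_3$ points of their support on a member of $T$. It is closed because $T$ is compact. Each measure with dependent support lies in exactly one $\mathcal D_T$. So restriction gives an isomorphism
\[
 \cG\cong\bigoplus_T\cG|_{\mathcal D_T\times P}.
\]
Our complex splits accordingly into summands $Q^T$, with layers $Q^T_k$.

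Suppose that $T$ consists of smooth curves of genus $g$. Consider dependent sets $S$ of size $k$ with $a$ points on a curve $C\in T$, and let $S_C=S\cap C$. By Proposition~\ref{prop:structure}(iii) and Serre duality, $\operatorname{coker}j_S$ is dual to $H^0(C,\omega_C\otimes L^{-1}(2S_C))$. This line bundle has degree $\epsilon=2g-2+2a-\mu$. So we need
\[
 a\geq k_0:=\lceil\mu/2\rceil+1-g.
\]
Fix $C$ and $L$. To choose $S_C$ and a non-zero section up to scale is to choose an effective divisor of degree $\epsilon$, then one of finitely many square roots of a line bundle, then a reduced member of a linear system of dimension $a-g$. These choices form a non-empty family of dimension $\epsilon+a-g$.

Now $\dim V_S=\dim V-(n+1)k+\dim\operatorname{coker}j_S$. Stratifying by the dimension of the cokernel, the pairs $(S,f)$ with such an $S$ form a set of dimension
\[
 N-(n+1)k+\dim T+n(k-a)+(\epsilon+a-g)+1.
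\]
For this set we find
\[
 \delta=k+(2n-6)a+2\mu+2-2g-2\dim T.
\]
As $n\geq3$ and $k\geq a\geq k_0$, this is at least $m(T)$, with equality exactly when $k=a=k_0$.

Let $\Dep_k^T$ be the locus of dependent sets belonging to $T$, and let $E_k^T$ be the set of all pairs above it. The cokernel is non-zero on $\Dep_k^T$, so $k+2\codim\Dep_k^T\geq\delta(E_k^T)+2$. The triangle $\Bbbk_\cW[2w]\to\cT_0\to\Bbbk_\cV[1]$ now shows three things:
\begin{itemize}
\item $Q_k^T=0$ for $k<k_0$;
\item $H_i(Q_k^T)=0$ for all $k$ and all $i\leq m(T)$;
\item $H_{m(T)+1}(Q^T_{k_0})$ surjects onto the top compactly supported cohomology of $E^T_{k_0}$ with sign coefficients.
\end{itemize}
The last group is non-zero for $\Bbbk=\bF_2$. By the first two points, $H_{m(T)+1}(Q^T)$ surjects onto $H_{m(T)+1}(Q^T_{k_0})$. Taking $P=\Pic^\alpha(X)$, Lemmas~\ref{lem:truncate} and~\ref{lem:gysin} give (i).

For (ii), take $P=\{L\}$ and $\Bbbk=\bZ$. The second point gives $H_i(\Gamma_L,U_L;\bZ)=0$ for $i\leq\min_Tm(T)$. Now apply Proposition~\ref{prop:assemble} and (i).
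\end{proof}

\subsection{Plane curves}

\begin{theorem}\label{thm:plane}
Let $X=\bP^2$, and let $\alpha$ be the class of curves of degree $d$, with $d$ large and divisible by $4$. Then $\conn(\alpha)=\frac32d-3$, and $H_{3d/2-2}(\Gamma^\alpha,\cM^\alpha;\bF_2)\neq0$.
\end{theorem}

\begin{proof}
Write $d=2j$. We examine the three terms of Lemma~\ref{lem:layers} in degrees at most $3j$.

By Proposition~\ref{prop:dim}(a) and (b), dependent sets matter only for $k\leq j+O(1)$. By Proposition~\ref{prop:structure}, such a set has at least $j+1$ points on a line. Every section singular along it vanishes on the line, so $E_k$ is empty. Also $k+2\codim\Dep_k\geq(j+1)+2(j-1)=3j-1$.

By Proposition~\ref{prop:dim}(c) and (d), the only pairs in $E'_k$ that matter have $f=\ell f_1$ with $\ell$ linear, where $a\leq j$ points of $S$ lie on the line and $k-a=O(1)$. The form $f_1$ vanishes at these $a$ points and is singular at the others. These conditions are independent by jet ampleness. So the pairs form a set of dimension $N-(d-1)-(k-a)$, and
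\[
 \delta=4j-2-a+(k-a).
\]
This is at least $3j-2$, with equality only for $k=a=j$. Hence $H_i(Q)=0$ for $i\leq3j-3$, and Proposition~\ref{prop:assemble} gives $\conn(\alpha)\geq3j-3$.

Now take $\Bbbk=\bF_2$. For $k\leq j$ every set is independent, so we may replace $\cT$ by $\Bbbk_B$ in $Q^{\leq j}$. The group $H_{3j-2}(Q_j)=\bF_2$ is dual to the fundamental class of the irreducible set of pairs with $k=a=j$. Differentials raise $k$ and lower the degree by one, so none leaves this group. The only one that can reach it comes from $H_{3j-1}(Q_{j-1})$, which is dual to the fundamental class of the set of pairs with $k=a=j-1$.

Both sets dominate the family of products $\ell f_1$. So the differential can be computed above a general such product, which has $d-1$ nodes. There its dual is the boundary map of the simplex spanned by the nodes, applied to the sum of all faces with $j$ vertices. Each face with $j-1$ vertices occurs $(d-1)-(j-1)=j$ times. As $j$ is even, the differential vanishes, and $H_{3j-2}(Q)\neq0$. Lemmas~\ref{lem:truncate} and~\ref{lem:gysin} finish the proof.
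\end{proof}

\begin{remark}
Theorems~\ref{thm:exact} and~\ref{thm:plane} show that the factor $n-\frac12$ in Theorem~\ref{thm:main} cannot be increased for any $n\geq2$. It is natural to ask whether $\conn(d\beta)=(n-\frac12)\mu(d\beta)+O(1)$ for every $X$. When minimal curves acquire singularities, the least size of a dependent set can vary within one component $T$. We have not been able to exclude cancellation between the resulting layers.
\end{remark}

\begin{thebibliography}{BEL91}

\bibitem[Aum21]{hprinciple} A.~Aumonier, \emph{An h-principle for complements of discriminants}, arXiv:2112.00326.

\bibitem[Aum23]{scan} A.~Aumonier, \emph{Scanning the moduli of smooth hypersurfaces}, arXiv:2311.07560.

\bibitem[Aum26]{goodwillie} A.~Aumonier, \emph{The moduli space of maps from hypersurfaces and its Goodwillie tower}, arXiv:2610.28809.

\bibitem[Ban24]{banerjee} I.~Banerjee, \emph{Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, arXiv:2403.07272.

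\bibitem[Bea86]{beauville} A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986.

\bibitem[BEL91]{bel} A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. 4 (1991).

\bibitem[CDO03]{cdo} D.~Cohen, A.~Dimca and P.~Orlik, \emph{Nonresonance conditions for arrangements}, Ann. Inst. Fourier 53 (2003).

\bibitem[DH24]{dashowe} R.~Das and S.~Howe, \emph{Cohomological and motivic inclusion--exclusion}, Compos. Math. 160 (2024).

\bibitem[GM88]{gm} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gre86]{greuel} G.-M.~Greuel, \emph{Constant Milnor number implies constant multiplicity for quasihomogeneous singularities}, Manuscripta Math. 56 (1986).

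\bibitem[Laz04]{lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Lec60]{lech} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960).

\bibitem[MP13]{millerpalmer} J.~Miller and M.~Palmer, \emph{Scanning for oriented configuration spaces}, arXiv:1306.6896.

\bibitem[Mos06]{mostovoy} J.~Mostovoy, \emph{Spaces of rational maps and the Stone--Weierstrass theorem}, Topology 45 (2006).

\bibitem[Tom14]{tommasi} O.~Tommasi, \emph{Stable cohomology of spaces of non-singular hypersurfaces}, Adv. Math. 265 (2014).

\bibitem[Vas94]{vassiliev} V.~A.~Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, revised edition, Amer. Math. Soc., 1994.

\end{thebibliography}

\end{document}
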